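# Smoothing on infinite-dimensional manifolds without local convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kihara proved that continuous maps, sections and principal bundles on a convenient manifold $M$ can be smoothed, uniquely up to all higher homotopies, if $M$ is hereditarily smoothly paracompact and semiclassical. We remove the word "hereditarily". We also remove semiclassicality for a large class of model spaces, which includes all webbed spaces. For the usual targets, fibres and structure groups, the base may be any smoothly paracompact diffeological space. Smooth paracompactness cannot be replaced by metrizability: $\ell^1$ has a contractible open subset that is not smoothly contractible.

## 1. Introduction

Manifolds are modelled on convenient vector spaces [KM] and are regarded as diffeological spaces, as in [K]. Topological terms refer to the final topology of the plots, which on a convenient vector space is the $c^\infty$-topology. We write *lc-open* for open in the locally convex topology. A space is *smoothly paracompact* if every open cover has a subordinate locally finite smooth partition of unity. It is *smoothly regular* if the sets $\{f\ne0\}$, with $f$ a smooth function, form a base of its topology.

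Let $X$ be a diffeological space and $N$ a manifold. Write $S^{\mathcal D}$ and $S$ for the smooth and continuous singular complexes. Continuous objects are taken in arc-generated spaces, as in [K]. We say that **smoothing holds for $(X,N)$** if the following three statements hold.

1. The map $S^{\mathcal D}C^\infty(X,N)\to S\,C^0(X,N)$ is a weak equivalence.
2. For every smooth locally trivial bundle $P\to X$ with fibre $N$, the map of section complexes $S^{\mathcal D}\Gamma^\infty(X,P)\to S\,\Gamma^0(X,P)$ is a weak equivalence.
3. If $N=G$ is a Lie group, the forgetful functor from smooth to continuous principal $G$-bundles over $X$ is a Dwyer–Kan equivalence of simplicial groupoids.

### Previous results

For finite-dimensional $X$, smoothing theorems are due to Steenrod [St], Kriegl–Michor [KM2], Müller–Wockel [MW] and Wockel [W]. The strongest result I know for infinite-dimensional manifolds is Kihara's. He calls a manifold *semiclassical* if it has an atlas $(U_i,u_i)$ with every $u_i(U_i\cap U_k)$ lc-open, the case $i=k$ included. His class $\mathcal W_{\mathcal D}$ consists of the spaces smoothly homotopy equivalent to a cofibrant diffeological space. It is the smooth analogue of the class of spaces of CW homotopy type.

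**Theorem** (Kihara [K, Theorems 1.1–1.3, 11.1]). *If $M$ is semiclassical and every open subset of $M$ is smoothly paracompact, then $M\in\mathcal W_{\mathcal D}$, and smoothing holds for $(M,N)$ for every manifold $N$.*

Building on this, Clough [Cl, Theorem 7.2.27] proved the differentiable Oka principle for paracompact Hausdorff manifolds modelled on Hilbert, nuclear Fréchet or nuclear Silva spaces.

Semiclassicality supplies convex neighbourhoods. General $c^\infty$-open sets do not have them, even in the space of test functions [KM, 4.26]. In topology the loss of local convexity is a real obstruction: Cauty [Ca] constructed a metric linear space that is not an absolute retract.

### New results

**Definition.** A convenient vector space $E$ is *controlled* if there are open neighbourhoods $O_k(y)$ of $y$, for $k\ge1$ and $y\in E$, such that
$$\bigcap_{k} O_k(y_k)\neq\emptyset\quad\Longrightarrow\quad (y_k)\text{ is bounded}.$$
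A manifold is *admissible* if it is semiclassical, or if it is modelled on smoothly regular controlled spaces.

The first notion is a bornological variant of Hodel's $\beta$-spaces [Ho]. Every convenient space that is webbed in De Wilde's sense is controlled (Lemma 2.2). This covers Fréchet spaces, convenient LF-spaces, and the usual spaces of test functions, distributions and real analytic functions.

**Theorem A.** *Let $M$ be a smoothly paracompact manifold that is either modelled on controlled spaces or semiclassical. Then $\mathrm{id}_M$ is smoothly homotopic to a map that factors smoothly through an open subset of a Hilbert space. Moreover $M\in\mathcal W_{\mathcal D}$, and smoothing holds for $(M,N)$ for every manifold $N$.*

**Theorem B.** *Smoothing holds for $(X,N)$ whenever $X$ is a smoothly paracompact diffeological space and $N$ is an admissible manifold.*

**Theorem C.** *There is a bounded contractible open set $U\subset\ell^1$ that is not smoothly contractible. Thus $S^{\mathcal D}C^\infty(U,U)\to S\,C^0(U,U)$ is not injective on $\pi_0$, although $U$ is separable, metrizable and semiclassical.*

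Theorem A contains Kihara's theorem. For webbed model spaces, its only hypothesis is smooth paracompactness. Corollaries 5.1 and 5.2 give new examples and extend Clough's theorem.

In Theorem B, $N$ need not be paracompact. All Banach, Fréchet and Silva manifolds are semiclassical, as are all manifolds of Keller's $C_c^\infty$-calculus with convenient models [K, §11.2]. For these targets and structure groups, smoothing therefore holds over *every* smoothly paracompact manifold. The base need not even lie in $\mathcal W_{\mathcal D}$: the Hawaiian earring of [K, Example A.3] is allowed.

The case of a smoothly paracompact $M$ with neither $M$ nor $N$ admissible is not decided here.

The main new step is Lemma 3.1. To keep a deformation inside a set $\{F>0\}$ with $F$ smooth, it suffices to bound the derivative of $F$ along the deformation. This is a convex condition on the velocity, so partitions of unity apply to it. We move in small steps, and completeness shows that locally only finitely many steps are needed.

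## 2. Preliminaries

We use the following standard facts.

- Passing to the underlying arc-generated space preserves finite products [K, Remark 2.4]. So a smooth operation applied to finitely many continuous maps gives a continuous map.
- The topology of $X\times\mathbb R^n$ is the ordinary product topology [CSW, Lemma 4.1].
- If $E$ is convenient and $B\subset E$ is closed, bounded and absolutely convex, then its span $E_B$, with unit ball $B$, is a Banach space [KM, 2.2, 2.14].
- The derivative of a smooth map is linear in the direction, and is smooth as a map into the space of bounded linear maps [KM, 3.18]. Hence smooth maps between open subsets of Banach spaces have norm-continuous derivatives of all orders [KM, 4.11].

Given a locally finite family $(S_j)$ of closed sets, call an open neighbourhood of $z$ *small* if it meets only those $S_j$ that contain $z$. Every neighbourhood of $z$ contains a small one.

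**Lemma 2.1.** *Let $X$ be smoothly paracompact and $(S_j)$ a locally finite family of closed subsets.*

*(a) Given open sets $O_j\supset S_j$, there are smooth $c_j:X\to[0,1]$ with locally finite supports, such that $c_j=1$ on $S_j$ and $\operatorname{supp}c_j\subset O_j$.*

*(b) Given open sets $O_{jk}\supset S_j\cap S_k$ for all $j,k$, including $j=k$, there are open sets $O_j\supset S_j$ with $O_j\cap O_k\subset O_{jk}$.*

*(c) The space $X\times\mathbb R$ is smoothly paracompact. So is $\{\varphi>0\}$ for every smooth $\varphi:X\to\mathbb R$.*

*Proof.* (a) Choose small neighbourhoods $V_z$ with $V_z\subset O_j$ whenever $z\in S_j$. Let $(\psi_z)$ be a subordinate smooth partition of unity, and put $c_j=\sum_{z\in S_j}\psi_z$.

(b) Choose small $V_z$ with $V_z\subset O_{jk}$ whenever $z\in S_j\cap S_k$, and a subordinate $(\psi_z)$. Put
$$O_j=X\setminus\bigcup_{z\notin S_j}\operatorname{supp}\psi_z.$$
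This is open and contains $S_j$. If $x\in O_j\cap O_k$ and $\psi_z(x)>0$, then $z\in S_j\cap S_k$, so $x\in O_{jk}$.

(c) Let $\mathcal U$ be an open cover of $X\times\mathbb R$, and let $(\theta_n)$ be a smooth partition of unity on $\mathbb R$ with compact supports. For each $n$ and $z\in X$, compactness gives a neighbourhood $V_{n,z}$ of $z$ and a finite decomposition $\theta_n=\sum_m\theta_{n,z,m}$ into nonnegative smooth functions, with each $V_{n,z}\times\operatorname{supp}\theta_{n,z,m}$ inside a member of $\mathcal U$. Take $(\psi_{n,z})_z$ subordinate to $(V_{n,z})_z$. The products $\psi_{n,z}\theta_{n,z,m}$ form a locally finite partition of unity whose supports refine $\mathcal U$.

Now let $\mathcal U$ be an open cover of $\{\varphi>0\}$, and take $(\theta_n)$ as above but on $(0,\infty)$. For each $n$, take a partition of unity on $X$ subordinate to $\mathcal U\cup\{X\setminus\varphi^{-1}(\operatorname{supp}\theta_n)\}$, and multiply it by $\theta_n\circ\varphi$. These products together form the required partition. ∎

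**Lemma 2.2.** *Every webbed convenient vector space is controlled. Convenient subspaces and arbitrary direct sums of controlled spaces are controlled.*

*Proof.* A web [Kö, §35] is a family of sets $C_{n_1\dots n_k}$, indexed by finite sequences of positive integers, with $E=\bigcup_nC_n$ and $C_{n_1\dots n_k}=\bigcup_nC_{n_1\dots n_kn}$. For each infinite sequence $(n_k)$ there must be numbers $\rho_k>0$ such that $\sum\rho_kx_k$ converges whenever $x_k\in C_{n_1\dots n_k}$.

For each such sequence, a continuous linear functional $\ell$ is bounded on some $C_{n_1\dots n_k}$. Otherwise we could choose the $x_k$ with $|\ell(\rho_kx_k)|\ge1$. Enumerate the weak closures of the sets of the web as $D_1,D_2,\dots$. Then for every $x$ and $\ell$ there is $n$ with $x\in D_n$ and $\ell$ bounded on $D_n$. Put
$$O_k(y)=E\setminus\bigcup\{D_n:n\le k,\ y\notin D_n\}.$$
If $x\in O_k(y_k)$ for all $k$, and $x\in D_n$, then $y_k\in D_n$ for $k\geq n$. So $(y_k)$ is weakly bounded, hence bounded by Mackey's theorem.

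For a subspace, intersect the sets $O_k(y)$ with it. For $\bigoplus E_i$, take
$$O_k(y)=\{x:x_i\in O^i_k(y_i)\setminus\{0\}\text{ whenever }y_i\ne0\}.$$
If $x\in O_k(y_k)$ for all $k$, then the $y_k$ are supported in the finite support of $x$ and are bounded in each coordinate. ∎

## 3. Straightening a map into a vector space

A *straightening* on $X$, with values in $E$, is a family of vectors $y_j\in E$ and smooth functions $b_j:X\times\mathbb R\to[0,1]$ such that:

- each point of $X$ has a neighbourhood $V$ such that all but finitely many $b_j$ vanish on $V\times\mathbb R$;
- $b_j(x,0)=0$ and $\sum_jb_j(x,1)=1$.

For $h:X\to E$ we then write
$$h^t(x)=h(x)+\sum_jb_j(x,t)\,(y_j-h(x)).$$
Thus $h^0=h$, while $h^1$ is smooth and locally takes values in a finite-dimensional subspace.

**Lemma 3.1.** *Let $X$ be smoothly paracompact and $E$ controlled. Let $h:X\to E$ be continuous, $F:X\times E\to\mathbb R$ smooth, and $\delta>0$. Then there is a straightening with*
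$$|F(x,h^t(x))-F(x,h(x))|\le\delta\qquad\text{for all }x,t.$$

*Proof.* Rescale $F$ so that $\delta=3$. Let $\Lambda(x,y,v)$ be the derivative of $F(x,\cdot)$ at $y$ in the direction $v$. It is smooth on $X\times E\times E$ and linear in $v$. Fix a smooth function $m$ with $m(u)=u$ for $u\le\frac12$, and $\frac12\le m(u)\le\min(u,1)$ for $u\ge\frac12$.

We construct continuous maps $h_k:X\to E$ and smooth functions $r_k:X\to[0,1]$, starting from $h_0=h$ and $r_0=1$. Suppose that $h_{k-1}$ and $r_{k-1}$ are given.

*The direction.* For $z\in X$, the set
$$V_z=\bigl\{x:\ h(x)\in O_k(h(z)),\ \ |\Lambda(x,h_{k-1}(x),h(z)-h(x))|<1\bigr\}$$
is an open neighbourhood of $z$. Take a subordinate smooth partition of unity $(\psi_{k,z})_z$ and put
$$v_k(x)=\sum_z\psi_{k,z}(x)\,(h(z)-h(x)).$$
The map $v_k$ is continuous, and by linearity
$$|\Lambda(x,h_{k-1}(x),v_k(x))|<1.\tag{1}$$

*The step length.* The function
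$$\omega_k(x,s)=s+\max_{0\le s'\le s}\bigl|\Lambda(x,h_{k-1}(x)+s'v_k(x),v_k(x))\bigr|$$
is continuous on $X\times[0,\infty)$. It is increasing and unbounded in $s$, and $\omega_k(x,0)<1$. So each point of $X$ has a neighbourhood on which some constant $s>0$ satisfies $2<\omega_k(\cdot,s)<3$. Averaging these constants with a partition of unity gives a smooth $\sigma_k>0$ with
$$2<\omega_k(x,\sigma_k(x))<3.\tag{2}$$
Put
$$\varepsilon_k=\sigma_k\,m(r_{k-1}/\sigma_k),\qquad h_k=h_{k-1}+\varepsilon_kv_k,\qquad r_k=r_{k-1}-\varepsilon_k.$$
Then $0\le\varepsilon_k\le\min(r_{k-1},\sigma_k)$. In particular $\sum_k\varepsilon_k\le1$.

*For each $x$, the sequence $(v_k(x))$ is bounded.* The point $h(x)+v_k(x)$ is a finite convex combination of points $y$ with $h(x)\in O_k(y)$. Given a continuous linear functional $\ell$, choose such a point $y_k$ with $|\ell(y_k)|\ge|\ell(h(x)+v_k(x))|$. The sequence $(y_k)$ is bounded because $E$ is controlled. Hence $(v_k(x))$ is weakly bounded, and so bounded.

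*The process terminates locally.* Fix $x$. We claim that $r_{k-1}(x)<\sigma_k(x)/2$ for some $k$. Otherwise $\varepsilon_k(x)\ge\sigma_k(x)/2$ for all $k$, so $\sigma_k(x)\to0$.

Let $B$ be a closed, bounded, absolutely convex set containing all $v_k(x)$. The partial sums
$$w_k=h_k(x)-h(x)=\sum_{i\le k}\varepsilon_i(x)v_i(x)$$
converge in the Banach space $E_B$. The function $f(w)=F(x,h(x)+w)$ is smooth on $E_B$, so $df$ is norm-continuous. Since $\|v_k(x)\|_B\le1$ and $\sigma_k(x)\to0$, continuity of $df$ at $\lim w_k$ gives
$$\max_{0\le s\le\sigma_k(x)}\|df(w_{k-1}+sv_k(x))-df(w_{k-1})\|\longrightarrow0.$$
Together with (1), this yields $\limsup_k\omega_k(x,\sigma_k(x))\le1$, contradicting (2). The claim follows.

The strict inequality $r_{k-1}<\sigma_k/2$ persists on a neighbourhood of $x$. There $r_k=0$, and $\varepsilon_l=0$ for all $l>k$. So $(\varepsilon_k)$ is a locally finite smooth partition of unity.

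*The straightening.* Choose smooth $\theta_k:\mathbb R\to[0,1]$ equal to $0$ for $t\le1-\frac1k$ and to $1$ for $t\ge1-\frac1{k+1}$. Put
$$y_{k,z}=h(z),\qquad b_{k,z}(x,t)=\theta_k(t)\varepsilon_k(x)\psi_{k,z}(x).$$
This is a straightening, and $h^t(x)$ lies on the polygon with vertices $h_0(x),h_1(x),\dots$. By (2), $F(x,\cdot)$ varies by at most $3\varepsilon_k(x)$ along the $k$th edge. Summing over $k$ gives the bound $3$. ∎

**Lemma 3.2.** *Let $X$ be smoothly paracompact and $h:X\to E$ continuous. Let $(C_i)$ be a locally finite family of closed subsets of $X$, and let $Y_i\subset E$ be open sets with $h(C_i)\subset Y_i$. Assume that*

*(i) all $Y_i$ are lc-open, or*

*(ii) $E$ is controlled and smoothly regular.*

*Then there is a straightening with $h^t(C_i)\subset Y_i$ for all $i$ and $t$.*

*Proof.* Put $Y(z)=\bigcap_{z\in C_i}Y_i$. This is a finite intersection, equal to $E$ if $z$ lies in no $C_i$.

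(i) This is the classical argument of Dugundji [Du]. Choose a convex lc-open set $K_z$ with $h(z)\in K_z\subset Y(z)$, and a neighbourhood $V_z\subset h^{-1}(K_z)$ of $z$ that is small for $(C_i)$. The supports of a subordinate partition of unity form a locally finite closed cover by sets $F_z\subset V_z$.

Now take a partition of unity $(\psi_w)_{w\in X}$ subordinate to neighbourhoods of the points $w$ that are small for $(F_z)$. Put $y_w=h(w)$ and $b_w(x,t)=\theta(t)\psi_w(x)$, where $\theta:\mathbb R\to[0,1]$ is smooth, $\theta(0)=0$ and $\theta(1)=1$.

Given $x\in C_i$, choose $z$ with $x\in F_z$. Then $z\in C_i$, and every $w$ with $\psi_w(x)>0$ lies in $F_z$. Hence $h^t(x)\in K_z\subset Y_i$.

(ii) Choose smooth $f_z\ge0$ on $E$ with $f_z(h(z))=1$ and $\{f_z>0\}\subset Y(z)$. Choose neighbourhoods $V_z$, small for $(C_i)$, on which $f_z\circ h>\frac12$. Take a subordinate $(\psi_z)$ and put
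$$F(x,y)=\sum_z\psi_z(x)f_z(y).$$
Then $F(x,h(x))>\frac12$. If $x\in C_i$ and $F(x,y)>0$, then $y\in Y_i$. Apply Lemma 3.1 with $\delta=\frac12$. ∎

## 4. Maps into an admissible manifold

**Proposition 4.1.** *Let $X$ be smoothly paracompact, and let $A\subset O\subset X$ with $A$ closed and $O$ open. Let $N$ be admissible and $h:O\to N$ continuous. There is a continuous $h':O\to N$ with the following properties.*

*(a) $h'=h$ outside a subset of $O$ that is closed in $X$.*

*(b) $h'$ is smooth near $A$, and on every open set on which $h$ is smooth.*

*(c) There are a Hilbert space $\mathcal H$, an open set $\Omega\subset\mathcal H$, and smooth maps $q:X\to\mathcal H$ and $\Phi:\Omega\to N$, such that $q(A)\subset\Omega$ and $h'=\Phi\circ q$ on $A$.*

*Proof.* Let $(u_i:U_i\to E_i)_{i\in I}$ be an atlas witnessing admissibility, and well-order $I$. Take a smooth partition of unity subordinate to the sets $h^{-1}(U_i)$ and $X\setminus A$. Let $\varphi_i$ be its member for $h^{-1}(U_i)$, and put
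$$W_i=\{\varphi_i>0\},\qquad C_i=\operatorname{supp}\varphi_i.$$
The $W_i$ cover $A$, so a second partition of unity gives closed sets $A_i\subset W_i$ covering $A$. By Lemma 2.1(a), choose smooth $\rho_i,\lambda_i:X\to[0,1]$ supported in $W_i$, with $\rho_i=1$ on $A_i$ and $\lambda_i=1$ on $\operatorname{supp}\rho_i$.

*Construction of $h'$.* We modify $h$ in stages indexed by $I$. The current map $f$ is always continuous and satisfies
$$f(C_k)\subset U_k\qquad\text{for all }k.\tag{3}$$
Stage $i$ changes $f$ only on $\operatorname{supp}\lambda_i$. These supports are locally finite, so near any point only finitely many stages have an effect. This defines the map at limit stages and at the end.

At stage $i$, note that $W_i$ is smoothly paracompact by Lemma 2.1(c). Apply Lemma 3.2 on $W_i$ to the map $u_i\circ f$, the closed sets $C_k\cap W_i$ and the open sets $u_i(U_i\cap U_k)$. This gives a straightening $(b_j,y_j)_{j\in J_i}$. Put $\beta_j(x)=b_j(x,\lambda_i(x))$ on $W_i$, and extend by zero to a smooth function on $X$. On $W_i$, replace $f$ by
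$$u_i^{-1}\Bigl(\bigl(1-\textstyle\sum_{j\in J_i}\beta_j\bigr)\,u_i\circ f+\sum_{j\in J_i}\beta_jy_j\Bigr).\tag{4}$$
The constraint for $k=i$ shows that (4) is defined, and the other constraints preserve (3). The new map is continuous, and it is smooth on every open set where the old one was. On the neighbourhood $\{\rho_i>0\}$ of $A_i$ we have $\sum_{j\in J_i}\beta_j=1$, so the new map is smooth there. The final map $h'$ therefore satisfies (a) and (b).

*The Hilbert space.* Let $J=\bigsqcup_iJ_i$. The supports of the $\beta_j$, $j\in J$, are locally finite in $X$. By Lemma 2.1(a), choose smooth $c_j:X\to[0,1]$ with locally finite supports, such that $c_j=1$ on $\operatorname{supp}\beta_j$ and $\operatorname{supp}c_j\subset W_i$ for $j\in J_i$. Define
$$q=\bigl((\rho_i),(c_j),(\beta_j)\bigr):X\to\mathcal H=\ell^2(I)\oplus\ell^2(J)\oplus\ell^2(J).$$
This is smooth, since locally it has finitely many nonzero coordinates.

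Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. For $w=((w_i),(w'_j),(w''_j))\in\mathcal H$ put
$$a_i(w)=(1-\theta(w_i))\Bigl(1-\sum_{j\in J_i}\theta(w'_j)w''_j\Bigr),\qquad g_i(w)=\sum_{j\in J_i}\theta(w'_j)w''_j\,y_j.$$
Only finitely many coordinates of $w$ are at least $\frac13$. The supremum of the others is less than $\frac13$, so they stay below $\frac13$ on a neighbourhood of $w$. Hence the sums are locally finite, and $a_i$ and $g_i$ are smooth.

Call $i$ *active* at $w$ if $w_i\ge\frac13$, or $w'_j\ge\frac13$ for some $j\in J_i$. Finitely many indices are active at $w$, and no others are active nearby. If $i$ is inactive at $w$, then $a_i(w)=1$ and $g_i(w)=0$.

*The map $\Phi$.* Suppose $w_{i_0}>\frac23$, and let $i_1<\dots<i_n$ be the active indices above $i_0$. Consider the recursion
$$z_0=u_{i_0}^{-1}(g_{i_0}(w)),\qquad z_l=u_{i_l}^{-1}\bigl(a_{i_l}(w)\,u_{i_l}(z_{l-1})+g_{i_l}(w)\bigr).\tag{5}$$
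Let $\Omega$ be the set of $w$ for which, for some such $i_0$, all the expressions in (5) are defined. For $w\in\Omega$ put $\Phi(w)=z_n$. This does not depend on $i_0$: if $i_0'>i_0$ is another choice, then $a_{i_0'}(w)=0$, so the two recursions agree from $i_0'$ on.

Near a point of $\Omega$, the recursion with the same list of indices remains defined and depends smoothly on $w$. No new index becomes active, and an index that becomes inactive acts as the identity. So $\Omega$ is open and $\Phi$ is smooth.

Finally, for $x\in X$,
$$a_i(q(x))=1-\sum_{j\in J_i}\beta_j(x),\qquad g_i(q(x))=\sum_{j\in J_i}\beta_j(x)y_j.$$
The first identity uses that the sum equals $1$ wherever $\rho_i>0$. If $i$ is active at $q(x)$, then $x\in W_i$. If $i$ is inactive, stage $i$ does not change the value at $x$. For $x\in A$, choose $i_0$ with $x\in A_{i_0}$. Then (5) at $q(x)$ reproduces the successive values of (4) at $x$. Hence $q(x)\in\Omega$ and $\Phi(q(x))=h'(x)$. ∎

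**Corollary 4.2.** *Parts (a) and (b) of Proposition 4.1 also hold for continuous sections of a smooth bundle over $O$ with admissible fibre.*

*Proof.* As above, choose trivializing open sets $O_i\subset O$, locally finite in $X$, and closed sets $A_i\subset O_i$ covering $A$. Well-order the indices and apply Proposition 4.1 to the fibre component of the section over each $O_i$ in turn. Locally, only finitely many of these modifications have an effect. ∎

## 5. Proof of Theorem A

A smoothly paracompact manifold is smoothly regular, and hence so are its model spaces [K, Remark 5.3, Proposition C.3]. Thus $M$ is admissible. By Lemma 2.1(c), we may apply Proposition 4.1 with
$$X=M\times\mathbb R,\qquad A=M\times\{1\},\qquad O=M\times(0,\infty),$$
and with $h$ the projection to $M$. By (a) and (b), $h'$ is smooth and extends by the projection to a smooth map on $M\times\mathbb R$. By (c), it is a smooth homotopy from $\mathrm{id}_M$ to a composite
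$$M\xrightarrow{\ \iota\ }\Omega\xrightarrow{\ \Phi\ }M,\qquad\iota=q(\cdot,1).$$
This proves the first assertion. For the rest we use four results of Kihara.

- Paracompact Hilbert manifolds lie in $\mathcal W_{\mathcal D}$ [K, Theorem 11.20].
- The counit $p_Y:QY=|S^{\mathcal D}Y|_{\mathcal D}\to Y$ is a natural weak equivalence with cofibrant source [K, Theorem 1.5].
- Weak equivalences between members of $\mathcal W_{\mathcal D}$ are smooth homotopy equivalences [K, Corollary 4.12].
- If $X\in\mathcal W_{\mathcal D}$, then statements 1–3 hold for every manifold $N$, provided that bundles are restricted to numerable ones [K, Theorems 1.7–1.9, 11.2].

By the first three, $p_\Omega$ has a smooth homotopy inverse $\tau$, and $Q(\Phi\iota)$ is a smooth homotopy equivalence. Put $s=Q\Phi\circ\tau\circ\iota$. Naturality gives
$$p_Ms\simeq\Phi\iota\simeq\mathrm{id}_M,\qquad s\,p_M\simeq Q(\Phi\iota).$$
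So $p_M$ has both a left and a right homotopy inverse, and $M\in\mathcal W_{\mathcal D}$. All smooth and continuous bundles over $M$ are numerable, so the fourth result completes the proof. ∎

**Corollary 5.1.** *Let $L$ and $L'$ be connected, second countable, finite-dimensional manifolds. Theorem A applies to every submanifold, in particular every open subset, of the Kriegl–Michor manifolds $\mathfrak C^\infty(L,L')$, $\operatorname{Diff}(L)$, $\operatorname{Emb}(L,L')$ and $B(L,L')$.*

*Proof.* Their components are hereditarily smoothly paracompact and are modelled on strict LF-spaces [K, §11.4]. Their submanifolds are therefore smoothly paracompact [K, Corollary 11.11], and have controlled models by Lemma 2.2. ∎

In [K, §11.4], arbitrary submanifolds are covered only when $L$ is compact.

A differentiable sheaf $A$ satisfies the *differentiable Oka principle* [Cl] if, for every differentiable sheaf $Y$, the natural map from the shape of the mapping sheaf $Y^A$ to the space of maps between the shapes of $A$ and $Y$ is an equivalence.

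**Corollary 5.2.** *Every manifold as in Theorem A satisfies the differentiable Oka principle.*

*Proof.* Both sides of the comparison map are functors of $A$ that send smoothly homotopic maps to homotopic maps. So the property passes to smooth homotopy retracts. It holds for $\Omega$ by [Cl, Theorem 7.2.27]. ∎

## 6. Proof of Theorem B

**Sections and maps.** The comparison map in statement 2 is $S^{\mathcal D}$ applied to the inclusion $\Gamma^\infty\to\Gamma^0$, where the plots of $\Gamma^0$ are its continuous parametrizations [K, Proposition 2.12].

For any pointed diffeological space $(Y,y)$, the set $\pi_n(S^{\mathcal D}Y,y)$ has the following natural description. It consists of the smooth maps $\mathbb R^n\to Y$ equal to $y$ off a compact set, modulo smooth homotopies equal to $y$ off a fixed compact set. This follows by rescaling from [K, Theorem 2.16] and [CW, Theorem 3.2]. By cartesian closedness, smooth maps from $\mathbb R^n$ to $\Gamma^\infty$ and to $\Gamma^0$ are, respectively, the smooth and the continuous sections of the pullback of $P$ to $\mathbb R^n\times X$.

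We apply Corollary 4.2 on $\mathbb R\times\mathbb R^n\times X$, which is smoothly paracompact by Lemma 2.1(c). Fix a smooth section $s_*$ as base point. Below, $K\subset\mathbb R^n$ is compact and $K'$ is a bounded open neighbourhood of $K$. For $n=0$, take $K=K'=\mathbb R^0$; no base point is then needed.

For surjectivity, let $s$ be a continuous section over $\mathbb R^n\times X$ equal to $s_*$ off $K\times X$. Modify the constant homotopy of $s$ using
$$A=\{1\}\times K\times X,\qquad O=(0,2)\times K'\times X.$$
The result is a homotopy starting at $s$ and equal to $s_*$ off $K'\times X$. At time $1$ it is smooth, both near $K\times X$ and off $K\times X$, by (a) and (b).

For injectivity, take a continuous homotopy between two smooth representatives that equals $s_*$ off $K\times X$. Reparametrize it to be stationary for $t\le\frac13$ and for $t\ge\frac23$. Modify it using
$$A=[\tfrac13,\tfrac23]\times K\times X,\qquad O=(0,1)\times K'\times X.$$
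The result is a smooth homotopy with the same ends. This proves statement 2. Statement 1 is the case of a trivial bundle.

**Principal bundles.** A functor of simplicial groupoids is a Dwyer–Kan equivalence if it induces weak equivalences of automorphism groups and a bijection of isomorphism classes [K, §7.4].

In both categories, the gauge group of $P$ is the space of sections of the conjugation bundle $P\times_GG$ [K, §7.3]. Its fibre is $G$, so statement 2 gives the first condition.

A continuous isomorphism between smooth principal bundles $P$ and $P'$ is a continuous section of the smooth bundle $\operatorname{Iso}(P,P')$, whose fibre is $G$. Corollary 4.2 with $A=O=X$ gives a smooth section. This proves injectivity on isomorphism classes.

For surjectivity, let $P$ be a continuous principal bundle. Choose a locally finite open cover $(W_i)$, continuous sections $s_i:W_i\to P$, and closed sets $A_i\subset W_i$ covering $X$. Well-order the indices. We modify the $s_i$ recursively so that each transition function $s_k^{-1}s_i$ is smooth near $A_k\cap A_i$.

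Suppose this holds for all indices below $i$. Lemma 2.1(b) gives open sets $O_k$ with $A_k\subset O_k\subset W_k$, for $k<i$, on whose overlaps the transition functions are smooth. They define a smooth principal bundle structure on $P$ over $V=\bigcup_{k<i}O_k$. Apply Corollary 4.2 to $s_i$ with
$$A=A_i\cap\bigcup_{k<i}A_k,\qquad O=W_i\cap V.$$
By (a), the modified section extends by the old one to a continuous section over $W_i$. By (b), it has the required property.

When the recursion is complete, Lemma 2.1(b) gives an open cover of $X$ on which all transition functions are smooth. So $P$ underlies a smooth principal bundle. ∎

## 7. Proof of Theorem C

We walk through $\ell^1$ in many small steps in fresh directions. This device comes from the classical proofs that $\ell^1$ has no smooth bump function [Ku, BF]. We show that a smooth map can only increase its speed along such a walk, up to a small error. We then choose a shape that this constraint makes rigid.

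### A rigid arc

Give $\mathbb R^4$ the maximum norm, the coordinatewise order and the standard basis $e_1,\dots,e_4$. Let
$$(j(1),\dots,j(12))=(1,1,1,2,2,2,1,1,1,2,2,2),$$
and for $0\le k\le12$ put
$$z_k=\sum_{i\le k}e_{j(i)},\qquad z_k'=\sum_{i\le k}e_{j(i)+2}.$$
Let $Z$ be the union of the polygon through the $z_k$ and the polygon through the $z_k'$. It is an arc made of eight segments of length $3$, forming two staircases that start at $0$.

A *configuration* consists of points $p_k,p'_k\in\mathbb R^4$, $0\le k\le12$, with $p_0=p_0'$. Its *deviation* is the largest of the numbers $|p_k-z_k|$ and $|p'_k-z'_k|$. Put $D_k=p_k-p_{k-1}$ and consider the inequalities
$$D_k\ge0,\qquad D_k\le D_l\quad\text{if }k<l\text{ and }j(k)=j(l),\tag{6}$$
together with their primed versions.

**Lemma 7.1.** *A configuration in $Z$ that satisfies (6) and has deviation at most $\frac12$ has deviation $0$.*

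*Proof.* For $k\ge1$, the point $p_k$ lies on the first staircase and $p'_k$ on the second. Since $0\le p_0\le p_1$ and $p_0\le p_1'$, we get $p_0=0$. By symmetry it suffices to treat the first staircase, whose vertices in its plane are $(0,0),(3,0),(3,3),(6,3),(6,6)$.

If $3\nmid k$, then $p_k$ lies on the same segment as $z_k$. So $D_8$ is horizontal and $D_{11}$ is vertical. By (6), $D_1,D_2,D_3,D_7$ are horizontal and $D_4,D_5,D_6,D_{10}$ are vertical. Hence $p_3=(3,0)$ and $p_6=(3,3)$, and $p_9$ has first coordinate $6$.

The first coordinates of $D_1,D_2,D_3,D_7,D_8,D_9$ are nondecreasing, and both the first three and the last three sum to $3$. So they all equal $1$. The second coordinates of $D_4,D_5,D_6,D_{10},D_{11},D_{12}$ are nondecreasing. The first three sum to $3$, and the last three sum to at most $3$, because $p_9\ge p_6$ and $p_{12}\le(6,6)$. So these also all equal $1$.

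Thus $D_k\ge e_{j(k)}$ for all $k$, and $p_{12}\le(6,6)$ forces equality. ∎

By compactness there is $\delta\in(0,\frac12)$ with the following property.

$(*)$ *No configuration of deviation exactly $\frac12$ has all its points within $\delta$ of $Z$ and satisfies (6) up to an error $\delta$ in each coordinate.*

### The open set

Let $E=(\ell^1)^4\cong\ell^1$, and define $\mu(x)=(\|x_1\|,\dots,\|x_4\|)$. Put
$$Z_\delta=\{p\in[0,\infty)^4:\operatorname{dist}(p,Z)<\delta\},\qquad U=\mu^{-1}(Z_\delta).$$
The set $U$ is bounded and open. The set $Z_\delta$ is the union of a chain of eight convex, relatively open sets, each of which meets only its neighbours. So it is contractible, by the nerve theorem.

The unit sphere of $\ell^1$ is contractible [Du]. Extend a contraction positively homogeneously to $\ell^1$ and apply it in each factor. This homotopy preserves $\mu$, and it deforms $\mathrm{id}_U$ to a map that factors through $Z_\delta$. Hence $U$ is contractible.

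### There is no smooth contraction

Suppose $H:U\times\mathbb R\to U$ is smooth, $H(\cdot,0)=\mathrm{id}$, and $H(\cdot,1)$ is constant. Let $T(x,t)=\partial_xH(x,t)\in L(E)$, and put $\kappa=\delta/14$.

For every $n$ and every finite set of bounded functionals on $\ell^1$, there is a finitely supported unit vector, supported beyond $n$, on which these functionals vanish. So there is an ultrafilter $\mathcal V$ on the finitely supported unit vectors $d\in\ell^1$ along which $d\to0$ weakly and $\min\operatorname{supp}d\to\infty$. Let $d^j\in E$ be the copy of $d$ in the $j$th factor. For $R\in L(E)$ define
$$\nu_j(R)=\lim_{\mathcal V}\mu(Rd^j),\qquad\text{and put}\quad\alpha_j(x,t)=\nu_j(T(x,t))\ge0.$$
Each coordinate of $\nu_j$ is a continuous seminorm on $L(E)$.

Call $\varepsilon>0$ *allowed* at $x\in U$ in direction $j$ if, for $\mathcal V$-almost all $d$, the point $x+\varepsilon d^j$ lies in $U$ and the following hold for all $t\in[0,1]$ and all $i$:
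$$\bigl|\mu(H(x+\varepsilon d^j,t))-\mu(H(x,t))-\varepsilon\alpha_j(x,t)\bigr|\le\kappa\varepsilon,\tag{7}$$
$$\alpha_i(x+\varepsilon d^j,t)\ge\alpha_i(x,t)-\kappa\varepsilon\quad\text{in each coordinate}.\tag{8}$$

**Lemma 7.2.** *Each point of $U$ has a neighbourhood $V$ and a number $\varepsilon_0>0$ such that every $\varepsilon\le\varepsilon_0$ is allowed at every $x\in V$, in every direction.*

*Proof.* By Taylor's theorem and compactness of $[0,1]$,
$$H(x+\varepsilon d^j,t)=H(x,t)+\varepsilon T(x,t)d^j+O(\varepsilon^2),$$
$$T(x+\varepsilon d^j,t)=T(x,t)+\varepsilon\,\partial_xT(x,t)d^j+O(\varepsilon^2),$$
uniformly for $x$ near the given point, $t\in[0,1]$ and all $d$. Choose $V$ and $\varepsilon_0$ so that the steps stay in $U$ and both remainders have norm at most $\kappa\varepsilon/2$.

Fix $x$, $\varepsilon$ and $t$. Along $\mathcal V$, the vectors $Td^j\in E$ and $\partial_xT\,d^j\in L(E)$ are bounded and tend weakly to $0$. In $\ell^1$, if $w$ is bounded and tends to $0$ coordinatewise, then $\|y+w\|-\|w\|\to\|y\|$, as one sees by truncating $y$. Also, continuous seminorms are weakly lower semicontinuous. Therefore, at $(x,t)$,
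$$\lim_{\mathcal V}\mu(H+\varepsilon Td^j)=\mu(H)+\varepsilon\alpha_j,\qquad\lim_{\mathcal V}\nu_i(T+\varepsilon\,\partial_xT\,d^j)\ge\alpha_i.$$
As $d$ varies, the expressions under the limits form equicontinuous families of functions of $t$. By testing finitely many values of $t$, we see that for almost all $d$ these two relations hold up to $\kappa\varepsilon/2$ for all $t\in[0,1]$. This gives (7) and (8). ∎

We now walk from $0$ in twelve phases. Phase $k$ consists of steps $x\mapsto x+\varepsilon d^{j(k)}$ whose lengths $\varepsilon$ sum to $1$. At each step, use the whole remaining length if it is allowed. Otherwise, among the allowed lengths below the remaining one, use one that is at least half their supremum. Choose $d$ satisfying (7) and (8) and supported beyond the support of $x$. Then
$$\mu(x+\varepsilon d^{j(k)})=\mu(x)+\varepsilon e_{j(k)},$$
so the walk stays in the closed set $\mu^{-1}(Z)\subset U$.

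Each phase ends after finitely many steps. Otherwise its points would converge to a point of $\mu^{-1}(Z)$. By Lemma 7.2, all sufficiently late steps would then have length at least $\varepsilon_0/2$, which is impossible.

Let $x_k$ be the endpoint of phase $k$, with $x_0=0$, so that $\mu(x_k)=z_k$. Put $p_k(t)=\mu(H(x_k,t))\in Z_\delta$. By (7), the increment $D_k(t)$ is within $\kappa$ of a convex combination of the values of $\alpha_{j(k)}(\cdot,t)$ at the points of phase $k$. By (8), each coordinate of each $\alpha_i(\cdot,t)$ decreases by at most $12\kappa$ from any point of the walk to any later one. So (6) holds up to an error $14\kappa=\delta$, for every $t\in[0,1]$.

A second walk, in the directions $j(k)+2$, gives points $p'_k(t)$ with the same properties and with $p_0'(t)=p_0(t)$. The deviation of the resulting configuration is continuous in $t$. It is $0$ at $t=0$. At $t=1$ all the points coincide, so it is at least $3$. Hence it equals $\frac12$ for some $t$, contradicting $(*)$. This proves Theorem C. ∎

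## References

- [BF] R. Bonic, J. Frampton, *Smooth functions on Banach manifolds*, J. Math. Mech. 15 (1966).
- [Ca] R. Cauty, *Un espace métrique linéaire qui n'est pas un rétracte absolu*, Fund. Math. 146 (1994).
- [Cl] A. Clough, *The homotopy theory of differentiable sheaves*, arXiv:2309.01757.
- [CSW] J. D. Christensen, G. Sinnamon, E. Wu, *The D-topology for diffeological spaces*, Pacific J. Math. 272 (2014).
- [CW] J. D. Christensen, E. Wu, *The homotopy theory of diffeological spaces*, New York J. Math. 20 (2014).
- [Du] J. Dugundji, *An extension of Tietze's theorem*, Pacific J. Math. 1 (1951).
- [Ho] R. E. Hodel, *Moore spaces and wΔ-spaces*, Pacific J. Math. 38 (1971).
- [K] H. Kihara, *Smooth homotopy of infinite-dimensional $C^\infty$-manifolds*, Mem. Amer. Math. Soc. 289 (2023). Numbering follows arXiv:2002.03618.
- [KM] A. Kriegl, P. W. Michor, *The Convenient Setting of Global Analysis*, Amer. Math. Soc., 1997.
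- [KM2] A. Kriegl, P. W. Michor, *Smooth and continuous homotopies into convenient manifolds agree*, preprint, 2002.
- [Kö] G. Köthe, *Topological Vector Spaces II*, Springer, 1979.
- [Ku] J. Kurzweil, *On approximation in real Banach spaces*, Studia Math. 14 (1954).
- [MW] C. Müller, C. Wockel, *Equivalences of smooth and continuous principal bundles with infinite-dimensional structure group*, Adv. Geom. 9 (2009).
- [St] N. Steenrod, *The Topology of Fibre Bundles*, Princeton Univ. Press, 1951.
- [W] C. Wockel, *A generalisation of Steenrod's approximation theorem*, Arch. Math. (Brno) 45 (2009).
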